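\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{dfnz}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\def\R{\mathbb R}
\def\TTT{\mathbb T}
\def\eps{\varepsilon}

\begin{document}

\title{The Tangent Angle and Type I Singularities of Planar Triods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mantegazza, Novaga and Tortorelli that a triod moving by curvature with fixed end points has no Type I singularity while the lengths of its curves stay away from zero.

The tangent angle solves the heat equation on the triod. We show that a Type I bound makes it equicontinuous, and that equicontinuity bounds the curvature. The argument consists of one integral identity and two explicit barriers. It uses no blow up and no estimates on the derivatives of the curvature, and the curvature bound needs neither embeddedness nor a convex domain.
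\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Basic Definitions}

This note concerns the motion by curvature of three planar curves joined at one point. It is the basic example of the gradient flow of length for networks, which models the motion of grain boundaries (see~\cite{brakke,BR,MNPS}).

\begin{dfnz}
A {\em triod} consists of three smooth regular curves $\gamma^i:[0,1]\to\R^2$, its {\em edges}, which start from a common {\em 3--point} with unit tangents adding up to zero. The points $\gamma^i(1)$ are its {\em end points}. It is {\em embedded in} an open set $\Omega$ if the edges are simple, lie in $\overline\Omega$, meet only at the 3--point and end on $\partial\Omega$.

A {\em smooth flow} on $[0,T)$ is a family of triods $\TTT_t$ with fixed end points, given by maps $\gamma^i\in C^\infty([0,1]\times[0,T))$ such that
\begin{equation}\label{flow}
\gamma^i_t=\gamma^i_{xx}/|\gamma^i_x|^2\,.
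\end{equation}
\end{dfnz}

If $[0,T)$ is the maximal interval of existence and $T<+\infty$, the flow is said to have a {\em Type I singularity} when its curvature $k$ satisfies, for some constant $C$,
\begin{equation}\label{typeI}
\max_{\TTT_t}k^2\leq\frac{C}{T-t}\qquad\text{for every $t\in[0,T)$.}
\end{equation}
The main result of Mantegazza, Novaga and Tortorelli~\cite[Theorem~6.23]{MNT}, which we reprove as Theorem~\ref{main}, is the following.

\smallskip
{\em A smooth flow of triods embedded in a bounded, strictly convex domain, whose edges have lengths bounded below by a positive constant, has no Type I singularity.}
\smallskip

The original proof separates three regimes for the curvature and studies blow up limits in each. It needs a quantitative embeddedness estimate, the classification of homothetic curves~\cite{AL}, the interior estimates of~\cite{EH}, integral estimates for the derivatives of $k$ at the 3--point, and a density argument modelled on~\cite{stone}. Magni, Mantegazza and Novaga~\cite{MMN} later found a more direct route, which also excludes the singularities that violate~\eqref{typeI}, called of Type II. Their proof still rests on the first four of these tools. Its last step can be replaced by the local regularity theorem of Ilmanen, Neves and Schulze~\cite{INS}, whose proof in turn localizes the integral estimates of~\cite{MNT}; see~\cite{MNPS} for a full account.

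We use none of these tools. The main obstacle in~\cite{MNT} is that the maximum principle for $k$ breaks down at the 3--point. It does hold for the tangent angle $\theta$, a primitive of $k$, and we work with $\theta$ throughout. There are three steps.
\begin{enumerate}
\item Huisken's monotonicity formula, weighted by $\theta^2$, gives for each point a time $t_0$ at which $\theta$ is almost constant up to a distance much larger than $\sqrt{T-t_0}$.
\item By~\eqref{typeI}, points move at most by a fixed multiple of $\sqrt{T-t_0}$ after that time. A quadratic barrier then keeps $\theta$ almost constant near the given point until time $T$.
\item Where $\theta$ is almost constant, a second barrier bounds $k=\theta_s$. The 3--point and the end points are removed by reflection.
\end{enumerate}
Step (3) is in Section~\ref{apriori}, and steps (1) and (2) are in Section~\ref{typeIsec}. The resulting curvature bound, Theorem~\ref{bounded}, quotes no outside result and holds for triods with self--intersections. Section~\ref{cont} contains the routine verification that a flow with bounded curvature can be continued. It relies only on scalar linear parabolic theory and on small time existence. Type II singularities are not treated here.

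Several ingredients are borrowed. The angle function of a network and the weighted monotonicity formula appear in~\cite[Section~3]{INS}, which is the closest earlier work. They come from Lagrangian mean curvature flow, where Wang~\cite{wang}, Chen and Li~\cite{CL} and Neves~\cite{neves} weighted Huisken's formula~\cite{huisken} with the angle to study blow up limits and rule out Type I singularities. Localization by $|x|^2+2t$ is classical~\cite{brakke,EH}. The parametrization with controlled velocity in Section~\ref{typeIsec} follows~\cite[Section~6]{MNT}. Estimating a derivative by a barrier for the odd part of a function is the method of Brandt~\cite{brandt}, and decoupling a junction into a sum and differences is a standard device (compare~\cite{TW}). Our contribution is to pass from the weighted formula to a curvature bound directly, through Propositions~\ref{curv} and~\ref{equi}.

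\section{Definitions and Preliminaries}\label{prelim}

We describe a flow on $[0,T)$, with $T<+\infty$, by a map $F:\TTT\times[0,T)\to\R^2$. Here $\TTT$ is the union of three copies of $[0,1]$ glued at $0$, with 3--point $O$ and end points $P^i$. We denote by $s$ the arclength, increasing away from $O$, by $L^i(t)$ the lengths of the edges, and by $d_t$ the intrinsic distance on $\TTT$ at time $t$. The unit tangent is $\tau=F_s$, its rotation by $\pi/2$ is $\nu$, and $\tau_s=k\nu$. Equation~\eqref{flow} gives
\[
F_t=k\nu+\lambda\tau
\]
for some tangential velocity $\lambda$. Until Section~\ref{cont} we use only this form of the equation, so we are free to reparametrize the edges. Differentiating it in $s$ we find
\begin{equation}\label{evol}
\partial_t\,ds=(\lambda_s-k^2)\,ds\,,\qquad \tau_t=(k_s+\lambda k)\nu\,.
\end{equation}
At the fixed end points $k=\lambda=0$. At $O$ the three edges have the same velocity, while $\sum\tau^i=\sum\nu^i=0$ and $\sum\nu^i\otimes\nu^i=\frac32\,\mathrm{Id}$. Hence, at $O$,
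\begin{equation}\label{junction}
\sum_{i=1}^3k^i=\sum_{i=1}^3\lambda^i=0\,,\qquad F_t=\frac23\sum_{i=1}^3k^i\nu^i\,,\qquad|\lambda^i|\leq2\max_j|k^j|\,.
\end{equation}

\begin{dfnz}
The heat operator of the flow is $Hu=u_t-\lambda u_s-u_{ss}$; it does not depend on the parametrization. A function $u$ on $\TTT\times[0,T)$ is {\em balanced} if it is continuous, of class $C^2$ on each closed edge, and $\sum_{i}u^i_s(O,t)=0$.
\end{dfnz}

Sums, products and $C^2$ functions of balanced functions are balanced. If $\varphi(x,t)$ is smooth on $\R^2\times[0,T)$, then $\varphi(F,t)$ is balanced, because $\sum\tau^i=0$, and the chain rule gives
\begin{equation}\label{chain}
H[\varphi(F,t)]=\partial_t\varphi-\nabla^2\varphi(\tau,\tau)\,,\qquad
\partial_s^2[\varphi(F,t)]=\nabla^2\varphi(\tau,\tau)+k\langle\nabla\varphi\,|\,\nu\rangle\,.
\end{equation}

\begin{lemma}
There is a balanced function $\theta$, which on each edge differs by a constant from an argument of $\tau$, such that
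\[
\theta_s=k\,,\qquad H\theta=0\,,\qquad\theta_s(P^i,t)=0\,.
\]
\end{lemma}
\begin{proof}
Choose a smooth argument of $\tau$ on each edge. At $O$ these arguments differ by multiples of $2\pi/3$, which are constant in time by continuity. Subtracting these constants we get a continuous function $\theta$ with $\theta_s=k$. It is balanced by~\eqref{junction}, and $\theta_t=k_s+\lambda k$ by~\eqref{evol}.
\end{proof}

\begin{lemma}\label{integ}
If $u$ is balanced, then
\[
\frac{d}{dt}\int_{\TTT_t}u\,ds=\int_{\TTT_t}(Hu-k^2u)\,ds+\sum_{i=1}^3u_s(P^i,t)\,.
\]
\end{lemma}
\begin{proof}
By~\eqref{evol} the derivative is the integral of $Hu-k^2u+(u_s+\lambda u)_s$. The boundary terms at $O$ cancel by~\eqref{junction}, and $\lambda(P^i,t)=0$.
\end{proof}

\begin{prop}[Maximum Principle]\label{mp}
Let $U\subset\TTT$ be closed and connected, with boundary $\partial U$ relative to $\TTT$, and let $w$ be balanced with $Hw=0$. Suppose that $w\leq0$ on $U\times\{t_0\}$, that $w<0$ on $\partial U\times[t_0,T)$, and that for $t\geq t_0$ either $w_s=0$ or $w\leq0$ at each end point belonging to $U$. Then $w\leq0$ on $U\times[t_0,T)$.
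\end{prop}
\begin{proof}
For $t\geq t_0$ let $u=w_+^3$ on $U$ and $u=0$ elsewhere, where $w_+=\max\{w,0\}$. Then $u$ is balanced, $Hu\leq0$ and $u_s(P^i,t)=0$. By Lemma~\ref{integ} the integral of $u$ does not increase, and it is zero at time $t_0$.
\end{proof}

Let $A=\max|\theta(\cdot,0)|$. Taking $U=\TTT$ and $w=\pm\theta-A$, we obtain
\begin{equation}\label{thetabound}
|\theta|\leq A\qquad\text{on $\TTT\times[0,T)$.}
\end{equation}

\section{A Priori Estimates}\label{apriori}

We show that the curvature is bounded if $\theta$ has small oscillation at some fixed scale. Assumption~\eqref{typeI} plays no role in this section.

\begin{lemma}\label{grad}
Let $u$ be of class $C^1$ on $[-r,r]\times[-r^2,0]$ and smooth on each closed side of a line $s=\text{const}$. If $|u_t-u_{ss}|\leq B$ and $|u(s,t)-u(-s,t)|\leq\eta$, then
\[
|u_s(0,0)|\leq Br+\frac{3\eta}{2r}\,.
\]
\end{lemma}
\begin{proof}
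On $[0,r]\times[-r^2,0]$ consider
\[
h=\frac{\eta}{r^2}(s^2-t)+\Bigl(B+\frac{3\eta}{2r^2}\Bigr)s(2r-s)\,,\qquad w=\pm\bigl(u(s,t)-u(-s,t)\bigr)-h\,.
\]
We have $h\geq0$, $h_t-h_{ss}=2B$, and $h\geq\eta$ where $s=r$ or $t=-r^2$. So $w\leq0$ on the parabolic boundary and $w_t\leq w_{ss}$ almost everywhere. Multiplying by $w_+$ and integrating by parts, we see that $\int w_+^2\,ds$ does not increase, hence $w\leq0$. Since $w(0,0)=0$, it follows that $w_s(0,0)\leq0$, that is, $2|u_s(0,0)|\leq2Br+3\eta/r$.
\end{proof}

Let $c(t)$ be a point moving on an edge with tangential velocity $\mu(t)$, and let $u(s,t)$ be the value of $\theta$ at signed arclength $s$ from $c(t)$. In this parametrization $\partial_t\,ds=0$, so $\lambda_s=k^2$ by~\eqref{evol}. The equation $H\theta=0$ then reads
\begin{equation}\label{arc}
u_t-u_{ss}=\Bigl(\mu(t)+\int_0^su_s^2\,d\sigma\Bigr)u_s\,.
\end{equation}

\begin{prop}\label{curv}
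Let $\eps=1/200$. Suppose that there is $\delta>0$ such that, for every $t\in[0,T)$, all $L^i(t)\geq\delta$ and $|\theta(p,t)-\theta(q,t)|\leq\eps$ whenever $d_t(p,q)\leq\delta$. Then $k$ is bounded on $\TTT\times[0,T)$.
\end{prop}
\begin{proof}
If not, for every large $M$ there is a first time $t_1$ at which $\max|k|=M$. Let the maximum be attained at $q$, say on the first edge. Set $r=1/(10M)$ and $J=[t_1-r^2,t_1]$, with $M$ so large that $3r\leq\delta$ and $r^2\leq t_1$. If $|\mu|\leq2M$, the function $u$ in~\eqref{arc} satisfies
\begin{equation}\label{local}
|u_t-u_{ss}|\leq(2M+3rM^2)M\leq3M^2\,,\qquad|u(s,t)-u(0,t)|\leq\eps
\end{equation}
wherever it is defined with $|s|\leq3r$ and $t\in J$. We choose $c(t)$ according to the position of $q$.

\smallskip
{\em The case $d_{t_1}(q,O)\leq2r$.} Take $c=O$ on each of the three edges; by~\eqref{junction} we have $|\mu|\leq2M$. We get functions $u^1,u^2,u^3$ on $[0,3r]\times J$. Let $u=u^1$ for $s\geq0$ and
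\[
u(-s,t)=\tfrac13\bigl(2u^2+2u^3-u^1\bigr)(s,t)\qquad\text{for $s\geq0$.}
\]
At $s=0$ the $u^i$ agree and $\sum u^i_s=0$, so $u$ is of class $C^1$. It satisfies~\eqref{local} with both bounds multiplied by $5/3$.

{\em The case $d_{t_1}(q,P^1)\leq2r$.} Take $c=P^1$, so that $\mu=0$. Since $u_s(0,t)=0$, the even extension of $u$ is of class $C^1$ and satisfies~\eqref{local} on $[-3r,3r]\times J$.

{\em The remaining case.} Let $c(t)$ move with $\mu=0$ and $c(t_1)=q$. By~\eqref{evol} and~\eqref{junction}, its distance from either end of the edge has time derivative at most $2M$. Going back from $t_1$, these distances stay larger than $2r-2Mr^2>r$ throughout $J$. So $u$ is defined and satisfies~\eqref{local} on $[-r,r]\times J$.

\smallskip
In each case we translate $(q,t_1)$ to the origin and apply Lemma~\ref{grad} with $B=5M^2$ and $\eta=4\eps$. This gives
\[
M\leq5M^2r+\frac{6\eps}{r}=\frac M2+\frac{3M}{10}\,,
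\]
a contradiction.
\end{proof}

\section{Type I Singularities}\label{typeIsec}

We begin with the weighted monotonicity formula. For $x_0\in\R^2$ set
\[
\rho=\frac1{\sqrt{T-t}}\exp\Bigl(-\frac{|F-x_0|^2}{4(T-t)}\Bigr)\,.
\]

\begin{lemma}\label{mono}
For every $x_0\in\R^2$ we have $\displaystyle\liminf_{t\to T}\,(T-t)\int_{\TTT_t}k^2\rho\,ds=0$.
\end{lemma}
\begin{proof}
Formulas~\eqref{chain} give Huisken's identity
\[
H\rho+2\rho_{ss}-k^2\rho=-\Bigl(k+\frac{\langle F-x_0\,|\,\nu\rangle}{2(T-t)}\Bigr)^2\rho\leq0\,.
\]
Since $H(\theta^2)=-2k^2$, we deduce
\[
H(\theta^2\rho)-k^2\theta^2\rho=-2k^2\rho+\theta^2(H\rho+2\rho_{ss}-k^2\rho)-2(\theta^2\rho_s)_s\leq-2k^2\rho-2(\theta^2\rho_s)_s\,.
\]
Apply Lemma~\ref{integ} to $\theta^2\rho$. As $\rho$ is balanced and $\theta_s(P^i,t)=0$, we get
\[
\frac{d}{dt}\int_{\TTT_t}\theta^2\rho\,ds\leq-2\int_{\TTT_t}k^2\rho\,ds-\sum_{i=1}^3(\theta^2\rho_s)(P^i,t)\,.
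\]
The last sum is bounded on $[0,T)$. Indeed, $|\theta|\leq A$, and $\rho_s(P^i,t)$ is identically zero if $F(P^i)=x_0$ and tends to zero as $t\to T$ otherwise. Hence $\int_0^T\int_{\TTT_t}k^2\rho\,ds\,dt<+\infty$. The claim follows because $1/(T-t)$ is not integrable.
\end{proof}

From now on we assume~\eqref{typeI}. We reparametrize each edge by the flow of the ODE
\[
\dot x=\frac{(1-x)\lambda^i(0,t)-\lambda^i(x,t)}{|\gamma^i_x(x,t)|}\,,
\]
which fixes $0$ and $1$. The new tangential velocity is $(1-x)\lambda^i(0,t)$, so $|F_t|\leq3\max_{\TTT_t}|k|$ by~\eqref{junction}. Integrating~\eqref{typeI}, we find $K\geq1$ such that
\begin{equation}\label{move}
|F(q,t)-F(q,t_0)|\leq K\sqrt{T-t_0}\qquad\text{for $q\in\TTT$ and $t_0\leq t<T$.}
\end{equation}
This is the only use we make of the Type I hypothesis.

\begin{prop}\label{equi}
For every $\eps\in(0,1)$ there is $\delta>0$ such that $|\theta(q,t)-\theta(q',t)|\leq4\eps$ whenever $t\in[0,T)$ and $d_t(q,q')\leq\delta$.
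\end{prop}
\begin{proof}
Fix $p\in\TTT$ and let $x_0=\lim_{t\to T}F(p,t)$, which exists by~\eqref{move}. Fix $R>16K$ such that $32A(16K^2+2)\leq\eps R^2$. For a time $t_0$ to be chosen, set
\[
r=\sqrt{T-t_0}\,,\qquad U=\{q\in\TTT: d_{t_0}(p,q)\leq Rr\}\,,\qquad V=\{q\in\TTT: d_{t_0}(p,q)<r\}\,.
\]
By~\eqref{move}, for all $q\in\TTT$ and $t\geq t_0$,
\begin{equation}\label{compare}
\bigl|\,|F(q,t)-x_0|-|F(q,t_0)-F(p,t_0)|\,\bigr|\leq2Kr\,.
\end{equation}
In particular, $|F-x_0|\leq(R+2K)r$ on $U\times[t_0,T)$.

\smallskip
{\em Choice of $t_0$.} At time $t_0$ the set $U$ has length at most $3Rr$, so
\[
\Bigl(\int_U|k|\,ds\Bigr)^2\leq3Rr\int_Uk^2\,ds\leq3R\,e^{(R+2K)^2/4}\,(T-t_0)\int_{\TTT_{t_0}}k^2\rho\,ds\,.
\]
By Lemma~\ref{mono} we can choose $t_0$ so that $\int_U|k|\,ds\leq\eps$ at that time. We can also take it so close to $T$ that $F(P^i)=x_0$ for every end point $P^i\in U$. With $\theta_0=\theta(p,t_0)$, we then have $|\theta-\theta_0|\leq\eps$ on $U\times\{t_0\}$.

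At time $t_0$, the path from $p$ to a point $q\in\partial U$ has length $Rr$. Its tangent turns by at most $\eps$, apart from a possible corner of $\pi/3$ at $O$, so it stays within $\pi/3$ of a fixed direction. Thus $|F(q,t_0)-F(p,t_0)|\geq Rr/2$, and~\eqref{compare} gives
\begin{equation}\label{far}
|F-x_0|\geq Rr/4\qquad\text{on $\partial U\times[t_0,T)$.}
\end{equation}

{\em The barrier.} The function
\[
h=\eps+\frac{32A}{R^2r^2}\bigl(|F-x_0|^2+2(t-t_0)\bigr)
\]
is balanced, and $Hh=0$ by~\eqref{chain}. At the end points belonging to $U$ we have $h_s=0$, since there $F=x_0$. On $U\times\{t_0\}$ we have $h\geq\eps\geq|\theta-\theta_0|$. On $\partial U\times[t_0,T)$ we have $h>2A\geq|\theta-\theta_0|$, by~\eqref{far} and~\eqref{thetabound}. Proposition~\ref{mp}, applied to $\pm(\theta-\theta_0)-h$, yields
\[
|\theta-\theta_0|\leq h\qquad\text{on $U\times[t_0,T)$.}
\]

{\em Conclusion.} Let $q\in V$ and $t\geq t_0$. On the connected set $\{q':d_t(q,q')\leq r\}$, inequality~\eqref{compare} gives $|F(\cdot,t)-x_0|\leq(2K+2)r\leq4Kr<Rr/4$. By~\eqref{far} this set misses $\partial U$, so it lies in $U$. On it $h\leq2\eps$, by the choice of $R$. Therefore
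\[
|\theta(q,t)-\theta(q',t)|\leq4\eps\qquad\text{if $q\in V$, $t\geq t_0$ and $d_t(q,q')\leq r$.}
\]
As $p$ varies, finitely many of the open sets $V$ cover $\TTT$. Taking the smallest of the corresponding radii $r$, we get the claim for $t\geq t_*$, where $t_*<T$ is the largest of the corresponding times. On $[0,t_*]$ the curvature is bounded, so it suffices to decrease $\delta$.
\end{proof}

Propositions~\ref{equi} and~\ref{curv} together give the curvature bound.

\begin{teo}\label{bounded}
Let $\TTT_t$ be a smooth flow of triods in $\R^2$, not necessarily embedded, on $[0,T)$ with $T<+\infty$. If the lengths of the edges are bounded below by a positive constant and~\eqref{typeI} holds, then the curvature is bounded on $[0,T)$.
\end{teo}

\section{Continuation of the Flow}\label{cont}

It is known that the curvature is unbounded at a finite maximal time when the lengths stay away from zero (\cite[Theorem~3.18]{MNT}; see~\cite{GMP} for another proof). We derive this from equation~\eqref{arc}, so as not to depend on the estimates of~\cite{MNT}. Besides the strong maximum principle and Hopf's lemma~\cite{PW}, we use the following standard facts.

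\begin{enumerate}
\item[(a)] {\em Local estimates}~\cite[Chapter~IV]{LSU}. Let $u$ be a bounded classical solution of $u_t-u_{ss}=f$ in a rectangle with final time $T$, and let $\alpha\in(0,1)$. If $f$ is bounded, then $u_s\in C^{\alpha,\alpha/2}$. If $f\in C^{m+\alpha,(m+\alpha)/2}$ for an integer $m\geq0$, then $u\in C^{m+2+\alpha,(m+2+\alpha)/2}$. These conclusions hold up to time $T$, away from the initial time and the lateral sides, and also up to a lateral side on which $u=0$ or $u_s=0$. The same is true for linear uniformly parabolic operators with coefficients smooth on the closed rectangle.
\item[(b)] {\em Small time existence}. A triod satisfying the compatibility conditions of every order for~\eqref{flow} and its boundary conditions is the initial datum of a smooth flow. This is the theorem of Bronsard and Reitich~\cite{BR}, in the version with fixed end points~\cite[Section~3]{MNPS}. It is already presupposed in speaking of a maximal solution.
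\end{enumerate}

\begin{prop}\label{extend}
If $T<+\infty$, the curvature is bounded and the lengths are bounded below by a positive constant, then the solutions $\gamma^i$ of~\eqref{flow} extend smoothly to $[0,1]\times[0,T]$, with $\gamma^i_x\neq0$.
\end{prop}
\begin{proof}
Let $u^i(s,t)$ be $\theta$ on the $i$--th edge, in arclength from $O$. It solves~\eqref{arc} with $\mu=\lambda^i(O,t)$, which by~\eqref{junction} is a linear combination of the $u^j_s(0,t)$ with constant coefficients. By~\eqref{evol},
\begin{equation}\label{length}
\frac{dL^i}{dt}=-\lambda^i(O,t)-\int_0^{L^i}(u^i_s)^2\,ds\,,
\end{equation}
so $L^i$ has a positive limit $L^i(T)$. Extend $u^i$ evenly across $s=L^i(t)$. By~\eqref{length} and $u^i_s(L^i(t),t)=0$, the extension is still a classical solution of~\eqref{arc}. For $t$ near $T$ it is defined on the fixed interval $[0,\frac32L^i(T))$.

At $s=0$ the sum $\sum u^i$ satisfies the Neumann condition and the differences $u^i-u^j$ vanish. So (a) applies to these combinations near $s=0$, and to each $u^i$ elsewhere. The right members of~\eqref{arc} are bounded, and they belong to every parabolic H\"older class to which the three functions $u^j_s$ belong. Iterating (a), we see that the $u^i$ are smooth up to time $T$, and by~\eqref{length} so are the $L^i$. Integrating the unit tangent from $P^i$, we conclude that the constant speed parametrizations $\Gamma^i(y,t)$ of the edges are smooth and regular on $[0,1]\times[0,T]$.

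It remains to return to the parameter $x$ of~\eqref{flow}. There $x_s=1/|\gamma_x|$ and $x_{ss}=-\lambda/|\gamma_x|$, so $Hx=0$. Writing $x=X(y,t)$ on an edge of length $L$, this means
\[
X_t=L^{-2}X_{yy}+L^{-1}\langle\Gamma_t\,|\,\tau\rangle X_y\,,\qquad X(0,t)=0\,,\qquad X(1,t)=1\,.
\]
By (a), $X$ is smooth up to time $T$. Moreover $X_y(\cdot,T)>0$: in the interior by the strong maximum principle for $X_y$, and at $y=0,1$ by Hopf's lemma for $X$. Inverting $X(\cdot,t)$ gives the extension of $\gamma^i$.
\end{proof}

\begin{lemma}\label{embedded}
If in addition the triods $\TTT_t$, $t<T$, are embedded in a strictly convex domain $\Omega$, so is $\TTT_T$.
\end{lemma}
\begin{proof}
Suppose that $F(q,T)\in\partial\Omega$ and $q$ is not an end point. Take an affine function $\varphi\leq0$ on $\overline\Omega$ which vanishes there only at $F(q,T)$. If $q=O$, the numbers $\langle\nabla\varphi\,|\,\tau^i\rangle$ are nonpositive with zero sum, which forces $\nabla\varphi=0$. Otherwise, as $H[\varphi(F)]=0$, the strong maximum principle reduces the edge through $q$ to a point. Both are impossible.

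So if $F(p,T)=F(q,T)$ with $p\neq q$, neither is an end point, and we may assume $q\neq O$. If $p=O$, or if the tangent lines at $p$ and $q$ differ, two arcs leave $p$ transversally on opposite sides of the tangent line at $q$. Such a crossing would already be present slightly before $T$. In the remaining case, the arcs near $p$ and $q$ are graphs of solutions of $g_t=g_{zz}/(1+g_z^2)$, strictly ordered before $T$ and touching at time $T$. This contradicts the strong maximum principle.
\end{proof}

We can now put the pieces together.

\begin{teo}\label{main}
Let $\Omega\subset\R^2$ be bounded and strictly convex, and let $\TTT_t$ be a smooth flow of triods embedded in $\Omega$, on its maximal interval $[0,T)$. If the lengths of the three edges are bounded below by a positive constant, the flow has no Type I singularity.
\end{teo}
\begin{proof}
Suppose that $T<+\infty$ and~\eqref{typeI} holds. By Theorem~\ref{bounded}, Proposition~\ref{extend} and Lemma~\ref{embedded}, the flow extends smoothly to time $T$ and $\TTT_T$ is embedded in $\Omega$. The compatibility conditions hold at time $T$ by continuity, so by (b) the flow continues smoothly past $T$. For a short time it has no self--intersections, this being an open condition. It stays in $\overline\Omega$ by Proposition~\ref{mp}, applied to $\varphi(F)$ for all affine $\varphi\leq0$ on $\overline\Omega$. This contradicts the maximality of $T$.
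\end{proof}

\begin{rem}
Theorem~\ref{bounded} holds with the same proof for any finite tree of immersed curves with fixed end points and triple junctions of $120$ degrees. The function $\theta$ exists because there are no loops. The reparametrization interpolates linearly between the tangential velocities at the two ends of an edge. In Proposition~\ref{equi} one takes $t_0$ so close to $T$ that $U$ contains at most one 3--point, which the bound on the lengths allows.
\end{rem}

\section{Open Problems}

We close with two questions suggested by the proof.

\begin{enumerate}
\item Proposition~\ref{curv} does not use~\eqref{typeI}. A direct proof that $\theta$ is equicontinuous for every embedded flow in a convex domain would therefore give an equally elementary proof of the full regularity theorem of~\cite{MMN}.
\item On a network with loops the angle is in general multivalued, and~\eqref{thetabound} is not available. We do not know whether the argument can be localized so as to cover immersed networks of this kind.
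\end{enumerate}

\end{document}
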